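\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\tri}{{}^3\!D_4}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}
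\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\PGSO}{PGSO}
\DeclareMathOperator{\Spin}{Spin}

\title[Triality groups as Galois groups]
{Steinberg triality groups as Galois groups over $\mathbb Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tri(q)$ be Steinberg's simple triality group. We prove that, for
every prime $p$, the group $\tri(p^k)$ is a Galois group over $\Q$ for
infinitely many $k$, and that, for every $k\ge1$, it is a Galois group
over $\Q$ for a set of primes $p$ of positive density. The extensions
are cut out by mod-$p$ Galois representations attached to automorphic
forms on the definite form of $\PGSO_8$ over $\Z$. The twist is imposed
by a count. A suitable space of automorphic forms has dimension prime
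to $3$, and it therefore contains a system of Hecke eigenvalues whose
image under triality is one of its Galois conjugates.
\end{abstract}
\maketitle

\section{Introduction}

The finite simple groups of Lie type are a basic test case for the
inverse Galois problem over $\Q$. Rigidity realizes many of them over
prime fields \cite{MM,Yun,GM}, and the monodromy of families of varieties
gives further classical groups \cite{Zyw,Nes}. For fixed rank and fields
of large degree, the main constructions are automorphic. Wiese \cite{Wie}
and Khare, Larsen and Savin \cite{KLS1,KLS2} realized groups of types
$A_1$, $C_n$, $B_n$ and $G_2$ over $\F_{p^k}$ with $p$ fixed and $k$
unbounded. For types $A_1$ and $C_n$, the papers \cite{DW,ADSW} keep $k$
fixed and let $p$ run through a set of positive density. The groups in
these automorphic theorems are all untwisted.

We prove theorems of both kinds for a twisted exceptional family, the
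triality groups $\tri(q)$, of order
\[
 q^{12}(q^8+q^4+1)(q^6-1)(q^2-1).
\]
Rigidity realizes triality groups over abelian number fields
\cite[Chap.~II]{MM}. To our knowledge, no member of this family has
previously been realized over $\Q$.

\noindent\textbf{Conventions.}
The letters $p,p_0,r,v,\ell$ denote primes. We put
$\Gal_\Q=\Gal(\Qb/\Q)$, and Frobenius elements are arithmetic.
Statements about ramification concern finite primes only. We write $\A$
and $\A_f$ for the ad\`eles and finite ad\`eles of $\Q$, and $\rec$ for
the unitarily normalized local Langlands correspondence for $\GL_n$.

\begin{theorem}\label{thm:vertical}
Let $p$ be a prime and let $t\ge1$. There are a positive multiple $k$ of
$t$, a prime $v$, and a Galois extension of $\Q$, unramified outside
$\{p,v\}$, with Galois group $\tri(p^k)$.
\end{theorem}

Thus infinitely many triality groups occur over $\Q$ in every
characteristic, including $2$ and $3$. We can also prescribe the
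exponent.

\begin{theorem}\label{thm:horizontal}
Let $k\ge1$. There are a prime $v$ and a set $\mathcal P$ of primes of
positive density such that, for every $p\in\mathcal P$, some Galois
extension of $\Q$ unramified outside $\{2,v,p\}$ has Galois group
$\tri(p^k)$.
\end{theorem}

In particular, $\tri(p)$ is a Galois group over $\Q$ for a positive
proportion of the primes $p$. Neither theorem names a specific value of
$q$, and the question for all $q$ remains open.

We make the image of a Galois representation large by the method of
\cite{KLS1}, which goes back to the good dihedral primes of \cite{KW}.
It combines a supercuspidal local component at a carefully chosen prime
$v$ with a theorem of Larsen and Pink \cite{LP}. The passage to a
prescribed exponent uses a power of a Frobenius element, as in \cite{DW}.
The Galois representations come from Arthur's classification \cite{Art},
in the form proved by Ta\"ibi for definite groups \cite{Tai}. The
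auxiliary results on which \cite{Art} was conditional, including the
twisted weighted fundamental lemma, are supplied by the preprints
\cite{AGIKMS,HD}.

What these methods do not provide is the twist. A large subgroup of the
adjoint group of type $D_4$ may be untwisted, and local conditions do not
exclude this, because $\tri(q)$ is contained in $D_4(q^3)$. One needs an
upper bound on the field of adjoint traces. In the spirit of the inner
twists of modular forms \cite{Rib}, we obtain it from a system of Hecke
eigenvalues on which triality acts as a field automorphism. The action of
triality on automorphic forms was used for other purposes in
\cite{CL,CG}. Our new step is a count modulo $3$. The group of integral
points of the definite form of $\PGSO_8$ has order exactly divisible by
$3^5$, and so is the degree of a suitable cuspidal character of
$\PGSO_8(\F_v)$. The two factors cancel, leaving a multiplicity space of
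dimension prime to $3$. Triality composed with a field automorphism
permutes its eigensystems, and some orbit must have length prime to $3$.

Section~\ref{sec:groups} introduces the groups and the cuspidal
character. Sections~\ref{sec:count} and~\ref{sec:galois} establish the
multiplicity formula and construct the Galois representations.
Section~\ref{sec:main} determines their images and proves the two
theorems, and Section~\ref{sec:consequences} records two corollaries.

\section{The groups}\label{sec:groups}

\subsection{The split group}

Let $R=\{\pm e_i\pm e_j\mid i\ne j\}\subset\Z^4$ be the root system of
type $D_4$. Let $\Lambda$ be its root lattice, of covolume $2$, and $W$
its Weyl group, of order $192$. Then $\Aut(\Lambda)/W\simeq S_3$, and the
signed permutation matrices form the inverse image of a subgroup of order
two. Let $G$ be the split adjoint group over $\Z$ with root system $R$,
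and let $T$ be a split maximal torus, so that $X^*(T)=\Lambda$.

Identify $\Lambda$ with the Hurwitz quaternions and define
$c\in\Aut(\Lambda)$ by $c(x)=ix\omega$, where $\omega$ is a unit of order
three. Then $c^6=-1$ and $c^8+c^4+1=0$, so the characteristic polynomial
of $c$ is $x^4-x^2+1$. No signed permutation matrix of size four has this
characteristic polynomial, so the image of $c$ in $S_3$ has order three.
Putting $w=c^3$, we get
\begin{equation}\label{eq:c}
 c^j\in W\iff 3\mid j,\qquad w^2=-1,\qquad
 (\alpha,c^{\pm4}\alpha)=-1\quad(\alpha\in R).
\end{equation}

Every Frobenius map $F$ of $G_{\Fb_p}$ is conjugate to the composite of
a standard Frobenius $x\mapsto x^{q_F}$ with a graph automorphism of order
$1$, $2$ or $3$ \cite[\S22]{MT}. If this order is $3$, then $G^F$ is the
simple group $\tri(q_F)$. We call a finite subgroup
$\Gamma\subset G(\Fb_p)$ \emph{large} if
$(G^F)^{\mathrm{der}}\subset\Gamma\subset G^F$ for some Frobenius map
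$F$.

\begin{theorem}[Larsen--Pink {\cite[Thm.~0.6]{LP}}]\label{thm:LP}
There is a representation $V$ of $G$ on a free $\Z$-module of finite rank
with the following property. For every $p$, a finite subgroup of
$G(\Fb_p)$ either is large or stabilizes a subspace of $V\otimes\Fb_p$
that is not $G$-stable.
\end{theorem}

Fix once and for all an integer $r_0>32$ such that
$(\chi-\chi',\chi-\chi')^2<2r_0$ for all weights $\chi,\chi'$ of $V$, and
such that $r_0>|G^F|$ whenever $q_F\le2000$.

\begin{definition}
A \emph{datum} is a triple $(r,a,v)$, where $r\ge r_0$ is a prime,
$a\in\F_r^\times$ has order $12$, and $v$ is a prime with
\[
 v\equiv a^3\pmod r,\qquad v\equiv4\text{ or }7\pmod9.
\]
\end{definition}

Until the end of Section~\ref{subsec:finite} we fix a datum. Since $a$ is
a root of $x^4-x^2+1$, we may also fix a nonzero
$\xi\in\Lambda/r\Lambda=\F_r^4$ with $c\xi=a\xi$. Then $v\xi=w\xi$. Given
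a primitive $r$-th root of unity $\zeta$ in a field, let $s_\xi$ be the
point of $T$, of order $r$, defined by
\[
 \chi(s_\xi)=\zeta^{(\chi,\xi)}\qquad(\chi\in\Lambda).
\]

\begin{lemma}\label{lem:generic}
If $0\ne\chi\in\Lambda$ and $(\chi,\xi)=0$ in $\F_r$, then
$(\chi,\chi)^2\ge2r$. Consequently:
\begin{enumerate}
\item the stabilizer of $\xi$ in $\Aut(\Lambda)$ is trivial;
\item the $24$ values $\alpha(s_\xi)$, $\alpha\in R$, are distinct and
different from $1$, and the eight residues $\pm(e_i,\xi)$ are distinct;
\item distinct weights of $V$ take distinct values at $s_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors of $\Lambda$ orthogonal to $\xi$ form a $c$-stable sublattice
of index $r$, hence of covolume $2r$. It contains
$\chi,c\chi,c^2\chi,c^3\chi$, which are linearly independent because
$x^4-x^2+1$ is irreducible over $\Q$. Hadamard's inequality gives
$2r\le(\chi,\chi)^2$.

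As $r>32$, no nonzero $\chi\in\Lambda$ with $(\chi,\chi)\le8$ is
orthogonal to $\xi$. This proves~(2). If $u\in\Aut(\Lambda)$ fixes $\xi$,
the same remark applied to $\alpha-u\alpha$ shows that $u$ fixes every
root $\alpha$, which proves~(1). Part~(3) follows from the choice of
$r_0$.
\end{proof}

\subsection{The definite group}

Let $\cH=\SO(E_8)$ and $\cG=\PGSO(E_8)$ be the group schemes attached to
the $E_8$ lattice, and let $\eta\colon\cH\to\cG$ be the central isogeny.
Both groups are semisimple over $\Z$, split over every $\Z_\ell$, and
compact over $\mathbb R$. Their dual groups are $\SO_8$ and $\Spin_8$,
and we identify the common adjoint group of these with $G$. A structure
of Coxeter octonions on $E_8$ defines an automorphism $\tau$ of the
$\Z$-group $\cG$, of order three, which acts nontrivially on the Dynkin
diagram of every geometric fiber \cite[\S5.4.14]{CL}.

\begin{lemma}\label{lem:class-number}
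One has $\cG(\A_f)=\cG(\Q)\,\cG(\widehat\Z)$ and
$|\cG(\Z)|=2^{12}\cdot3^5\cdot5^2\cdot7$.
\end{lemma}

\begin{proof}
An element of $\cG(\A_f)$ lifts to some $x\in\GSO(E_8)(\A_f)$. After the
quadratic form is multiplied by a positive rational number, the lattice
$xE_8$ is even and unimodular, hence isometric to $E_8$. So
$xE_8=\gamma E_8$ for a rational similitude $\gamma$, which we make proper
by composing it with a reflection of $E_8$ if necessary. Then
$\gamma^{-1}x\in\GSO(E_8)(\widehat\Z)$, proving the first assertion.
An integral similitude of a definite lattice is an isometry, so
$\cG(\Z)=\cH(\Z)/\{\pm1\}$. Its order is $|W(E_8)|/4$.
\end{proof}

\subsection{A cuspidal character}

Fix identifications of $\Q/\Z$ with the roots of unity in $\Qb$, and of
its prime-to-$v$ part with $\Fb_v^\times$. The character group of a
maximal torus of $\cG_{\Fb_v}$ is $\Lambda$. To a pair $(S,\theta)$,
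consisting of a maximal torus of $\cG_{\F_v}$ and a character of
$S(\F_v)$, Deligne and Lusztig attach a $W$-orbit in
$\Lambda\otimes\Q/\Z$ \cite[\S5]{DL}. Regard $\Lambda/r\Lambda$ as the
$r$-torsion of this group. Suppose that $\xi'\in\Lambda/r\Lambda$ has
trivial stabilizer in $W$ and that $v\xi'\in W\xi'$. Then $W\xi'$ comes
from a unique conjugacy class of pairs, and, for a suitable sign,
\[
 X_{\xi'}=\pm R_S(\theta)
\]
is an irreducible character of $\cG(\F_v)$ \cite[Thm.~6.8]{DL}. This
applies to all $\xi'\in\Aut(\Lambda)\xi$. Put $X=X_\xi$. The
corresponding torus has type $w^{\pm1}$, so
$|S(\F_v)|=\det(v-w)=(v^2+1)^2$.

\begin{lemma}\label{lem:character}
The character $X$ has the following properties.
\begin{enumerate}
\item Its degree is exactly divisible by $3^5$, and it vanishes on every
nontrivial element of $3$-power order.
\item If $\sigma\in\Gal_\Q$ raises $r$-th roots of unity to the power
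$a$, then $\sigma\circ X=X\circ\tau^\varepsilon$ for some
$\varepsilon\in\{\pm1\}$.
\item The character $Y=X\circ\eta$ of $\cH(\F_v)$ is irreducible, and is
up to sign the Deligne--Lusztig character attached to the image of $\xi$
in $\Z^4\otimes\Q/\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Thm.~7.1]{DL},
\[
 X(1)=\frac{(v^2-1)(v^4-1)^2(v^6-1)}{(v^2+1)^2}=(v^2-1)^3(v^6-1).
\]
Since $v\equiv4,7\pmod9$, the $3$-adic valuations of $v^2-1$ and $v^6-1$
are $1$ and $2$. An element of $3$-power order is semisimple, and if it is
nontrivial it is not conjugate into $S(\F_v)$, whose order is prime to
$3$. The character formula \cite[Thm.~4.2]{DL} shows that $X$ vanishes on
it. This proves~(1).

Green functions have rational values, so the same formula gives
$\sigma\circ X=X_{a\xi}=X_{c\xi}$. By transport of structure,
$X_{\xi'}\circ\tau=X_{u\xi'}$, where $u\in\Aut(\Lambda)$ has image of
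order three in $S_3$. By \eqref{eq:c}, $c\in Wu^\varepsilon$ for some
sign $\varepsilon$, and (2) follows.

For (3), factor $\eta$ through $\GSO(E_8)$ and apply
\cite[Prop.~13.22]{DM} to the two morphisms. Since $r$ is odd, the image
of $\xi$ still has trivial stabilizer in $W$, which gives irreducibility.
\end{proof}

\section{A multiplicity formula modulo three}\label{sec:count}

Fix a prime $p_0\ne v$. The number of Sylow $3$-subgroups of
$\cG(\Z/p_0^2\Z)$ is prime to $3$, so one of them is $\tau$-stable. Let
$K_{p_0}\subset\cG(\Z_{p_0})$ be its inverse image. This group is
$\tau$-stable and has index prime to $3$. Its finite subgroups are
$3$-groups, because the kernel of reduction modulo $p_0^2$ is
torsion-free. Let $K_v$ be the kernel of $\cG(\Z_v)\to\cG(\F_v)$, and put
\[
 K=K_{p_0}K_v\prod_{\ell\nmid p_0v}\cG(\Z_\ell),\qquad
 \mathcal A=\{f\colon\cG(\Q)\backslash\cG(\A_f)/K\to\Qb\}.
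\]
The finite-dimensional space $\mathcal A$ carries commuting actions of
$\cG(\F_v)$ and of the tensor product $\mathbb T$ of the spherical Hecke
algebras, with rational coefficients, at the primes $\ell\nmid p_0v$. The
Hecke operators commute with their adjoints, so
$\mathcal A=\bigoplus_\lambda\mathcal A[\lambda]$, where $\lambda$ runs
through homomorphisms $\mathbb T\to\Qb$. For a character $Z$ of
$\cG(\F_v)$, write $m(\lambda,Z)$ for its multiplicity in
$\mathcal A[\lambda]$.

The half-sum of the positive roots is $(3,2,1,0)\in\Lambda$. Hence the
Satake isomorphisms of $\cG$ and $\cH$ at $\ell$ are defined over
$\Z[1/\ell]$ \cite{Gro1}. Let $c_\ell(\lambda)\in\Spin_8(\Qb)$ be the
Satake parameter of $\lambda$, and put
\[
 P_{\lambda,\ell}(x)=\det\bigl(x-\Ad c_\ell(\lambda)\bigr).
\]
The coefficients of this polynomial are the values of $\lambda$ on the
Hecke operators that correspond, up to sign, to the exterior powers of
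the adjoint representation. These operators have coefficients in
$\Z[1/\ell]$, and they are fixed by $\tau$, since the adjoint
representation is invariant under automorphisms. Thus the coefficients of
$P_{\lambda,\ell}$ are integral away from $\ell$, and
\begin{equation}\label{eq:tau-invariance}
 P_{\lambda\circ\tau,\ell}=P_{\lambda,\ell}.
\end{equation}
If $\mathcal A[\lambda]\ne0$, the coefficients of all the
$P_{\lambda,\ell}$ generate a number field, which we denote by
$E_\lambda$.

\begin{proposition}\label{prop:count}
One has
\[
 \sum_\lambda m(\lambda,X)
 =\frac{X(1)\,[\cG(\Z_{p_0}):K_{p_0}]}{|\cG(\Z)|},
\]
and this integer is prime to $3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:class-number},
\[
 \cG(\Q)\backslash\cG(\A_f)/K
 =\cG(\Z)\backslash\bigl(\cG(\Z_{p_0})/K_{p_0}\times\cG(\F_v)\bigr).
\]
Choose representatives $x$ for the orbits of $\cG(\Z)$ on
$\cG(\Z_{p_0})/K_{p_0}$, with stabilizers $\Delta_x$. Each $\Delta_x$ is
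conjugate to a finite subgroup of $K_{p_0}$, so it is a $3$-group. It
embeds in $\cG(\F_v)$ because $K_v$ is a pro-$v$ group. Hence, as a
representation of $\cG(\F_v)$,
\[
 \mathcal A\simeq\bigoplus_x
 \operatorname{Ind}_{\Delta_x}^{\cG(\F_v)}\mathbf 1 .
\]
By Lemma~\ref{lem:character}(1), the multiplicity of $X$ in the summand
indexed by $x$ is $X(1)/|\Delta_x|$. Summing over $x$ gives the formula.
Both $X(1)$ and $|\cG(\Z)|$ are exactly divisible by $3^5$, and the index
is prime to $3$.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $\sigma\in\Gal_\Q$ raise $r$-th roots of unity to the power $a$.
There are a system $\lambda$ with $m(\lambda,X)>0$ and a positive integer
$d$ prime to $3$ such that $\sigma^d$ fixes $E_\lambda$ pointwise.
\end{proposition}

\begin{proof}
The automorphism $\tau$ preserves $\cG(\Q)$ and $K$, so it acts on
$\mathcal A$. The automorphism $\sigma$ acts on the values of functions.
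These two actions give
\[
 m(\lambda\circ\tau,Z\circ\tau)=m(\lambda,Z)
 =m(\sigma\circ\lambda,\sigma\circ Z)
\]
for all $\lambda$ and $Z$. Take $\varepsilon$ as in
Lemma~\ref{lem:character}(2), so that
$\sigma\circ X\circ\tau^{-\varepsilon}=X$. Then
\[
 \lambda\longmapsto\sigma\circ\lambda\circ\tau^{-\varepsilon}
\]
permutes the finite set of $\lambda$ with $m(\lambda,X)>0$ and preserves
$m(\lambda,X)$. If every orbit had length divisible by $3$, so would the
sum in Proposition~\ref{prop:count}. Hence some $\lambda$ lies in an orbit
of length $d$ prime to $3$. It satisfies
$\sigma^d\circ\lambda=\lambda\circ\tau^{\varepsilon d}$, and
\eqref{eq:tau-invariance} shows that $\sigma^d$ fixes the coefficients of
every $P_{\lambda,\ell}$.
\end{proof}

\section{Connections with Galois representations}\label{sec:galois}

\subsection{The automorphic inputs}

We use three known results. The infinitesimal character of a
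representation of $\GL_n(\mathbb R)$ is regarded as a multiset of $n$
complex numbers. That of a representation of $\cH(\mathbb R)$ is regarded
as a multiset of eight, by means of the standard representation of
$\SO_8$. For the $L$-parameter of a representation of $\cH(\Q_\ell)$ we
likewise use its composite with the standard representation. It is
compatible with the Satake parameter in the unramified case.

\begin{theorem}[Arthur {\cite[Thms.~1.5.1 and 1.5.2]{Art}}, Ta\"ibi
\cite{Tai}]\label{thm:arthur}
Let $\pi$ be an automorphic representation of $\cH(\A)$. There are
self-dual cuspidal automorphic representations $\Pi_i$ of
$\GL_{n_i}(\A)$ and integers $d_i\ge1$, with $\sum n_id_i=8$, such that
the infinitesimal character of $\pi_\infty$ consists of the numbers
\[
 z+\tfrac{d_i-1}2-j\qquad(0\le j<d_i),
\]
where $z$ runs through the infinitesimal character of $\Pi_{i,\infty}$.
If all $d_i=1$ and all $\Pi_{i,\ell}$ are tempered, then the
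$L$-parameter of $\pi_\ell$ is $\bigoplus_i\rec(\Pi_{i,\ell})$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~2.1.1]{BLGGT}}]\label{thm:reciprocity}
Let $\Pi$ be a self-dual cuspidal automorphic representation of
$\GL_n(\A)$ whose infinitesimal character consists of distinct integers.
Then every $\Pi_\ell$ is tempered. For each isomorphism
$\Qb_p\simeq\mathbb C$ there is a continuous representation
$\Gal_\Q\to\mathrm O_n(\Qb_p)$ whose Frobenius-semisimplified
Weil--Deligne representation at every $\ell\ne p$ is $\rec(\Pi_\ell)$.
\end{theorem}

The cited theorem, which collects the work of many authors, is applied
here to $\Pi\otimes|\det|^{(n-1)/2}$. Orthogonality is due to Bella\"iche
and Chenevier \cite{BC}. For temperedness and local-global compatibility
in this generality, see \cite{Car}.

\begin{theorem}[Lanard {\cite[Introduction]{Lan}}]\label{thm:lanard}
Let $v$ be odd and let $\pi_v$ be an irreducible representation of
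$\cH(\Q_v)$. Suppose that its restriction to $\cH(\Z_v)$ contains the
inflation of an irreducible character $\pm R_S(\theta)$ of $\cH(\F_v)$.
Then the $L$-parameter of $\pi_v$ is trivial on wild inertia, and its
restriction to inertia is the one dual to $(S,\theta)$.
\end{theorem}

For the character $Y$ of Lemma~\ref{lem:character}(3), the conclusion
says that a generator of tame inertia acts with eigenvalues
$\zeta^{\pm(e_i,\xi)}$, $1\le i\le4$, where $\zeta$ is a primitive $r$-th
root of unity.

\subsection{The residual representations}

\begin{proposition}\label{prop:galois}
Suppose that $m(\lambda,X)>0$. Let $p\notin\{r,v\}$, and fix an embedding
$\Qb\subset\Qb_p$. There is a continuous homomorphism
$\rho\colon\Gal_\Q\to G(\Fb_p)$ with the following properties.
\begin{enumerate}
\item For $\ell\nmid pp_0v$, it is unramified at $\ell$, and
$\det(x-\Ad\rho(\Frob_\ell))$ is the reduction of $P_{\lambda,\ell}(x)$.
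\item For a suitable $\zeta\in\Fb_p$, the image of an inertia group at
$v$ is generated by $s_\xi$. The image $g$ of a Frobenius element at $v$
satisfies $gs_\xi g^{-1}=s_\xi^v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\Qb_p$ with $\mathbb C$. The infinitesimal character of the
trivial representation of $\cH(\mathbb R)$ contains $0$ twice, so
Theorem~\ref{thm:reciprocity} does not apply directly. We first pass to
$\cH$ and then change the weight by a congruence.

\smallskip
\noindent\emph{Restriction to $\cH$.}
Take a nonzero function $f$ in the $X$-isotypic part of
$\mathcal A[\lambda]$. By Lemma~\ref{lem:class-number}, we may translate
it by an element of $\cG(\Z_{p_0})\times\cG(\Z_v)$ so that $f(1)\ne0$.
This changes only its level at $p_0$. Then $f\circ\eta$ is a nonzero
function on $\cH(\Q)\backslash\cH(\A_f)$, and it is $Y$-isotypic under
$\cH(\Z_v)$. For $\ell\nmid p_0v$, the function $f$ generates the
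spherical constituent of the principal series of $\cG(\Q_\ell)$ induced
from an unramified character $\chi$. The restriction of this principal
series to $\cH(\Q_\ell)$ is induced from $\chi\circ\eta$. Hence
$f\circ\eta$ is a Hecke eigenfunction at $\ell$, and its Satake parameter
is the image of $c_\ell(\lambda)$ in $\SO_8$.

\smallskip
\noindent\emph{Change of weight.}
Let $U=\prod U_\ell$, where $U_\ell=\cH(\Z_\ell)$ for $\ell\nmid pp_0$,
and where $U_p$ and $U_{p_0}$ are principal congruence subgroups of level
at least $p^2$ and $p_0^2$ that fix $f\circ\eta$. Since $U_p$ is
torsion-free, all the finite groups $\cH(\Q)\cap xUx^{-1}$ are trivial.
Let $\cO$ be the ring of integers in a sufficiently large finite
extension of $\Q_p$, with uniformizer $\varpi$. For an $\cO$-module $M$
with an action of $U_p\times U_v$, put
\[
 \mathcal S(M)=\{\phi\colon\cH(\Q)\backslash\cH(\A_f)\to M\mid
 \phi(xu)=u^{-1}\phi(x)\text{ for }u\in U\}.
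\]
Evaluation at representatives of the double cosets identifies
$\mathcal S(M)$ with a finite direct sum of copies of $M$. In particular,
$\mathcal S(M)/\varpi=\mathcal S(M/\varpi)$, compatibly with the Hecke
operators away from $pp_0v$.

Let $M_0$ be a stable $\cO$-lattice in the dual of $Y$. The Hecke
eigenvalues of $f\circ\eta$ occur in $\mathcal S(M_0)$. Let $M_1$ be the
Weyl module of $\cH_\cO$ with highest weight $(5,4,3,2)$. The group $U_p$
acts trivially on $M_1/\varpi$, so
$\mathcal S(M_0\otimes M_1)/\varpi$ is a direct sum of copies of
$\mathcal S(M_0)/\varpi$ as a Hecke module. By the lifting lemma of
Deligne and Serre \cite[Lem.~6.11]{DS}, after enlarging $\cO$ there is an
eigenform in $\mathcal S(M_0\otimes M_1)$ whose eigenvalues are congruent
to those of $f\circ\eta$. By the usual dictionary \cite{Gro2}, it gives an
automorphic representation $\pi$ of $\cH(\A)$ such that:
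\begin{itemize}
\item $\pi_\infty$ has infinitesimal character $\{\pm2,\pm4,\pm6,\pm8\}$;
\item the restriction of $\pi_v$ to $\cH(\Z_v)$ contains $Y$;
\item for $\ell\nmid pp_0v$, the representation $\pi_\ell$ is unramified,
and the adjoint characteristic polynomial of its Satake parameter is
congruent to $P_{\lambda,\ell}$.
\end{itemize}

\smallskip
\noindent\emph{The Galois representation.}
Apply Theorem~\ref{thm:arthur} to $\pi$. No two entries of its
infinitesimal character differ by $1$, so all $d_i=1$. Each $\Pi_i$ then
satisfies the hypothesis of Theorem~\ref{thm:reciprocity}. Let
$\widetilde\rho\colon\Gal_\Q\to\mathrm O_8(\Qb_p)$ be the sum of the
associated Galois representations. It corresponds to the $L$-parameter of
$\pi_\ell$ at every $\ell\ne p$. Thus it is unramified outside $pp_0v$,
and its determinant is trivial by the Chebotarev density theorem.

By Theorem~\ref{thm:lanard}, inertia at $v$ acts in the Weil--Deligne
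representation through a cyclic group of order $r$, with a generator
having the eigenvalues $\zeta^{\pm(e_i,\xi)}$. These are distinct by
Lemma~\ref{lem:generic}(2). The monodromy operator is nilpotent and
commutes with this generator, so it is zero. The same description
therefore holds for the image of inertia under $\widetilde\rho$.

After conjugation, $\widetilde\rho$ takes values in the points of the
split group $\SO_8$ over the ring of integers of a finite extension of
$\Q_p$ \cite[Thm.~4.8]{BHKT}. Let $\rho$ be its reduction, composed with
$\SO_8\to G$. Property~(1) holds; the choice between arithmetic and
geometric Frobenius is immaterial because $P_{\lambda,\ell}$ is
self-reciprocal. Since $p\ne r$, the reduction of the inertia generator
is semisimple of order $r$, and its eigenvalues determine it up to
conjugacy in $\mathrm O_8(\Fb_p)$. Conjugation by this group does not
affect~(1), so we may arrange that the image of the generator in $G$ is
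$s_\xi$. The last assertion is the defining relation of the tame Galois
group of $\Q_v$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Finite subgroups}\label{subsec:finite}

In this subsection $p\ne r$, algebraic groups are taken over $\Fb_p$, and
$\mathfrak g$ is the Lie algebra of $G$. We consider a finite subgroup
$\Gamma\subset G(\Fb_p)$ that contains $s=s_\xi$ and an element $g$ with
$gsg^{-1}=s^v$. Let $q$ be a power of $p$. We say that $\Gamma$ is
\emph{$\F_q$-rational} if $\det(x-\Ad\gamma)\in\F_q[x]$ for all
$\gamma\in\Gamma$. We say that $q$ is \emph{twisting} if
$q\equiv a^j\pmod r$ for some $j$ prime to $3$.

\begin{lemma}\label{lem:not-large}
Suppose that $\Gamma$ is not large. There is a connected reductive
subgroup $Q\subset G$, containing $T$ and normalized by $\Gamma$, such
that, with $\Gamma_0=\Gamma\cap Q$:
\begin{enumerate}
\item any two roots of $Q$ are orthogonal or proportional;
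\item $s\in\Gamma_0$, and $|\Gamma/\Gamma_0|$ divides $192$;
\item the image of $g$ in $\Gamma/\Gamma_0$ has even order.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:LP}, $\Gamma$ stabilizes a subspace of
$V\otimes\Fb_p$ whose reduced stabilizer $Q'$ is a proper subgroup of $G$.
Let $Q$ be the identity component of $Q'$. By Lemma~\ref{lem:generic}(3),
the eigenspaces of $s$ on $V\otimes\Fb_p$ are the weight spaces of $T$.
An $s$-stable subspace is therefore $T$-stable, and $T\subset Q$.
Conjugacy of maximal tori gives $Q'=Q\,N_{Q'}(T)$, so $Q'/Q$ is a
subquotient of $W$. This proves~(2).

By Lemma~\ref{lem:generic}(2), $T$ is the connected centralizer of $s$.
Hence $g$ normalizes $T$. The element of $W$ that it induces sends $\xi$
to $v\xi=w\xi$, so it equals $w$ by Lemma~\ref{lem:generic}(1).

The group $Q$ is generated by $T$ and the root subgroups that it contains
\cite[Prop.~13.20]{Bor}. The set $\Psi\subsetneq R$ of these roots is
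stable under $w$, hence under $w^2=-1$. Thus $Q$ is reductive, with root
system $\Psi$. The rational span of $\Psi$ is a vector space over
$\Q[w]\simeq\Q(i)$, so the rank of $\Psi$ is $0$, $2$ or $4$. In rank two,
$\Psi$ has type $2A_1$, because $A_2$ has no automorphism of order four.
In rank four it has type $4A_1$, the only type of proper subsystem of
$D_4$ of that rank. This proves~(1).

It follows that the Weyl group of $Q$ is killed by $2$. If $g^m\in Q$
with $m$ odd, this Weyl group would contain $w^m$, which has order four.
This proves~(3).
\end{proof}

\begin{lemma}\label{lem:large}
Suppose that $(G^F)^{\mathrm{der}}\subset\Gamma\subset G^F$.
\begin{enumerate}
\item The group $\Gamma$ is $\F_q$-rational if and only if
$\F_{q_F}\subset\F_q$.
\item There is a $\gamma\in\Gamma$ such that $\Ad(\gamma^{384})$ has a
simple eigenvalue in $\F_{q_F}$.
\item If $\Gamma$ is $\F_q$-rational for some twisting $q$, then
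$\Gamma\simeq\tri(q_F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r$ divides $|G^F|$, the choice of $r_0$ gives $q_F>2000$. Choose
an $F$-stable Borel subgroup and an $F$-stable maximal torus in it. The
highest root $\alpha_0$ is fixed by the graph automorphism, so $G^F$
contains the corresponding subgroup $\SL_2(\F_{q_F})$. This subgroup is
perfect and hence lies in $\Gamma$. For $y\in\F_{q_F}^\times$, the
eigenvalues of $\Ad\alpha_0^\vee(y)$ are
\begin{equation}\label{eq:eigenvalues}
 y^{\pm2}\ (\text{once each}),\qquad
 y^{\pm1}\ (\text{eight times each}),\qquad
 1\ (\text{ten times}).
\end{equation}
These five values are distinct if $y$ has order at least $5$. Take for
$y$ a generator of $\F_{q_F}^\times$. Then $y^{384}$ has order at least
$5$, and $\gamma=\alpha_0^\vee(y)$ proves~(2).

If $\Gamma$ is $\F_q$-rational, then \eqref{eq:eigenvalues} gives
$y^q=y^{\pm1}$, that is, $q\equiv\pm1\pmod{q_F-1}$. Write $q=q_F^mq'$,
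where $q'$ is a power of $p$ with $1\le q'<q_F$. Then
$q'\equiv\pm1\pmod{q_F-1}$ and $q'\le q_F/2$, which forces $q'=1$.
Conversely, $F$ defines an $\F_{q_F}$-structure on $G$ and on its adjoint
representation, so $G^F$ is $\F_{q_F}$-rational. This proves~(1).

For (3), suppose that the graph automorphism of $F$ has order at most
two. Then $F^2$ is conjugate to the standard Frobenius
$x\mapsto x^{q_F^2}$. As $s$ is semisimple and fixed by $F^2$, it is
conjugate to its $q_F^2$-th power. By~(1), it is then conjugate to
$s^{q^2}$. Conjugate elements of $T$ are conjugate under $W$, so
\[
 c^{2j}\xi=q^2\xi\in W\xi ,
\]
where $q\equiv a^j\pmod r$ and $3\nmid j$. Lemma~\ref{lem:generic}(1)
gives $c^{2j}\in W$, contrary to \eqref{eq:c}. The graph automorphism
therefore has order three. So $G^F\simeq\tri(q_F)$ is simple, and
$\Gamma=G^F$.
\end{proof}

When $p$ varies, we cannot control the quotient $\Gamma/\Gamma_0$ by
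ramification. The next lemma serves as a substitute.

\begin{lemma}\label{lem:simple-eigenvalue}
Suppose that $p\ge5$ and that $\Gamma$ is $\F_q$-rational for a twisting
$q$. If $\Ad(\gamma^{384})$ has a simple eigenvalue in $\F_q$ for some
$\gamma\in\Gamma$, then $\Gamma$ is large.
\end{lemma}

\begin{proof}
Suppose not. Take $Q$ and $\Gamma_0$ as in Lemma~\ref{lem:not-large}, and
let $\Psi$ be the root system of $Q$. Write $q\equiv a^j\pmod r$ with
$3\nmid j$. By the Brauer--Nesbitt theorem, the multiset of composition
factors of $\mathfrak g$ under any subgroup of $\Gamma$ is stable under
twisting by the field automorphism $x\mapsto x^q$.

Let $\Sigma$ be the set of roots $\alpha$ such that $\alpha(s)$ and $1$
are eigenvalues of $s$ on a common composition factor of the
$\Gamma_0$-module $\mathfrak g$. The element $s$ has no eigenvalue $1$ on
$\mathfrak g/\operatorname{Lie}Q$, so such a factor occurs in
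$\operatorname{Lie}Q$. As the values $\alpha(s)$ are distinct, this gives
$\Sigma\subset\Psi$. Since $\alpha(s)^q=(c^{-j}\alpha)(s)$, the set
$\Sigma$ is stable under $c^j$, and hence under $c^{4j}=c^{\pm4}$. Now
\eqref{eq:c} and Lemma~\ref{lem:not-large}(1) show that $\Sigma$ is
empty.

Each pair $\pm\alpha$ in $\Psi$ defines a $Q$-stable subalgebra
$\mathfrak{sl}_2\subset\mathfrak g$, on which $Q$ acts through
$\PGL_2\simeq\SO_3$. The adjoint group of $Q$ is the product of these
copies of $\PGL_2$. The eigenvalues of $s$ on such a subalgebra are $1$
and $\alpha(s)^{\pm1}$. Because $\Sigma$ is empty, $\Gamma_0$ acts
reducibly on it and, taking an orthogonal complement if necessary,
stabilizes a line. According as this line is isotropic or not, the image
of $\Gamma_0$ in $\PGL_2$ lies in a Borel subgroup or in the normalizer
of a torus. In both cases a subgroup of index at most two maps into a
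Borel subgroup. Intersecting these subgroups, we obtain a subgroup
$\Gamma_1\subset\Gamma_0$ that contains all squares of $\Gamma_0$ and
lies in a Borel subgroup of $Q$. It contains $s$, which has odd order,
and it contains $\gamma^{384}=(\gamma^{192})^2$.

The composition factors of $\mathfrak g$ under this Borel subgroup are
characters, and four of them, coming from the zero weight, are trivial.
The eigenvalue $1$ of $s$ has multiplicity exactly four. Each of the other
$24$ characters $\chi$ of $\Gamma_1$ therefore takes $s$ to a primitive
$r$-th root of unity. Since $q\not\equiv1\pmod r$, we have
$\chi^q\ne\chi$, and both characters occur in $\mathfrak g$. If
$\chi(\gamma^{384})\in\F_q$, they take the same value at $\gamma^{384}$.
Thus no eigenvalue of $\Ad(\gamma^{384})$ in $\F_q$ is simple, a
contradiction.
\end{proof}

\subsection{Fixed characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
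Replacing $t$ by a multiple, assume that $12t\ge r_0$. By Zsigmondy's
theorem, there is a prime $r$ modulo which $p$ has order $12t$. Then
$r>12t\ge r_0$, and $a=p^t$ has order $12$ in $\F_r^\times$.

Let $L$ be the compositum of the ninth cyclotomic field and of all Galois
extensions of $\Q$ of degree at most $192$ that are unramified outside
$p$. By the Hermite--Minkowski theorem, $L$ is a number field. It is
unramified at $r$, hence linearly disjoint from the $r$-th cyclotomic
field. Choose an element of $\Gal(L/\Q)$ of $3$-power order that acts
nontrivially on the ninth roots of unity. By the Chebotarev density
theorem, there is a prime $v\nmid3pr$ that has this element as a
Frobenius and satisfies $v\equiv a^3\pmod r$. Then
$v\equiv4,7\pmod9$, so $(r,a,v)$ is a datum.

Take $p_0=p$. Fix $\Qb\subset\Qb_p$ and a Frobenius lift
$\varphi\in\Gal(\Qb_p/\Q_p)$, which we also regard as an element of
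$\Gal_\Q$. The automorphism $\sigma=\varphi^t$ raises $r$-th roots of
unity to the power $a$. Let $\lambda$ and $d$ be given by
Proposition~\ref{prop:twist}, let $\rho$ be given by
Proposition~\ref{prop:galois}, and put $\Gamma=\rho(\Gal_\Q)$. The field
cut out by $\rho$ is unramified outside $\{p,v\}$.

Suppose that $\Gamma$ is not large, and take $\Gamma_0$ as in
Lemma~\ref{lem:not-large}. Since $\Gamma_0$ contains the image of inertia
at $v$, the extension with group $\Gamma/\Gamma_0$ is unramified outside
$p$. Its degree divides $192$, so it is contained in $L$. The image of $g$
in $\Gamma/\Gamma_0$ therefore has odd order, contrary to
Lemma~\ref{lem:not-large}(3). Hence $\Gamma$ is large.

The automorphism $\varphi^{td}$ fixes $E_\lambda$, so the reductions of
all the $P_{\lambda,\ell}$ have coefficients in $\F_q$, where $q=p^{td}$.
Every element of $\Gamma$ is the image of a Frobenius element, so $\Gamma$
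is $\F_q$-rational. Moreover $q\equiv a^d\pmod r$ with $3\nmid d$, so $q$
is twisting. Lemma~\ref{lem:large}(3) gives $\Gamma\simeq\tri(p^k)$ for
some $k$. Finally, $r$ divides $|\Gamma|$, and the order formula gives
$p^{12k}\equiv1\pmod r$. Therefore $t$ divides $k$.
\end{proof}

\subsection{Fixed exponent}

\begin{proof}[Proof of Theorem~\ref{thm:horizontal}]
Carry out the preceding construction in characteristic $2$, with $t$ a
multiple of $k$. We obtain a datum $(r,a,v)$ with $a=2^t$, a Frobenius
lift $\varphi$ at $2$, a system $\lambda$ for the prime $p_0=2$, and an
integer $d$ prime to $3$. We also obtain a representation $\rho_2$ with
image $\tri(2^b)$, where $t\mid b$. Put $E=E_\lambda$.

Let $n\ge1$ be minimal such that $\varphi^n$ fixes $E$ pointwise. Then
$n\mid td$. The image of $\rho_2$ is $\F_{2^n}$-rational, so $b\mid n$ by
Lemma~\ref{lem:large}(1). Hence
\begin{equation}\label{eq:n}
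 n=te\quad\text{with }3\nmid e,\qquad k\mid n.
\end{equation}

By Lemma~\ref{lem:large}(2) and the Chebotarev density theorem, there is
a prime $\ell_0\nmid2v$ such that $\Ad\rho_2(\Frob_{\ell_0})^{384}$ has a
simple eigenvalue in $\F_{2^b}\subset\F_{2^n}$. Its characteristic
polynomial is the reduction of
\[
 P^*(x)=\det\bigl(x-\Ad c_{\ell_0}(\lambda)^{384}\bigr)\in E[x].
\]
So exactly one root $\beta\in\Qb$ of $P^*$ reduces to this eigenvalue,
and $\beta$ is a simple root. As $\varphi^n(\beta)$ is a root of $P^*$
with the same reduction, we have $\varphi^n(\beta)=\beta$.

Let $M$ be the Galois closure of the field generated over $E$ by $\beta$
and the $r$-th roots of unity, and put
\[
 \psi=\varphi^{n/k}|_M\in\Gal(M/\Q).
\]
The primes $p$ that are unramified in $M$ and lie below a prime
$\mathfrak P$ with Frobenius $\psi$ have positive density. For such a
prime, the following hold.
\begin{enumerate}
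\item The residue field of $E$ at $\mathfrak P$ is $\F_{p^k}$, because
$\psi^i$ fixes $E$ pointwise if and only if $k\mid i$.
\item If $p\ne\ell_0$, the reduction of $\beta$ lies in $\F_{p^k}$,
because $\psi^k$ fixes $\beta$.
\item The number $p^k$ is twisting. Indeed, the action of
$\psi^k=\varphi^n|_M$ on $r$-th roots of unity gives
$p^k\equiv2^n\equiv a^e\pmod r$, and $3\nmid e$ by \eqref{eq:n}.
\end{enumerate}
After removing finitely many primes, we may assume that
$p\notin\{2,3,r,v,\ell_0\}$ and that $\beta$ remains a simple root of
$P^*$ modulo $\mathfrak P$. We may also assume that the coefficients of
the $P_{\lambda,\ell}$, $\ell\nmid2pv$, generate the residue field of
$E$. This is possible because finitely many coefficients generate $E$,
and they generate its ring of integers after one integer is inverted.
Let $\mathcal P$ be the remaining set of primes.

Take $p\in\mathcal P$ and an embedding $\Qb\subset\Qb_p$ inducing
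$\mathfrak P$. Proposition~\ref{prop:galois} gives a representation
$\rho$, unramified outside $\{2,v,p\}$. Its image $\Gamma$ is
$\F_{p^k}$-rational by~(1), and it is not rational over a smaller field.
By~(2) and~(3), Lemma~\ref{lem:simple-eigenvalue} applies with
$\gamma=\rho(\Frob_{\ell_0})$, so $\Gamma$ is large. Now
Lemma~\ref{lem:large}(3) gives $\Gamma\simeq\tri(q_F)$, and
Lemma~\ref{lem:large}(1) gives $q_F=p^k$.
\end{proof}

\section{Some consequences}\label{sec:consequences}

Since the groups obtained are simple and of unbounded order, the
realizations persist under base change and can be combined.

\begin{corollary}
Let $L$ be a number field. For every prime $p$, the group $\tri(p^k)$ is
a Galois group over $L$ for infinitely many $k$. For every $k\ge1$, it is
a Galois group over $L$ for a set of primes $p$ of positive density.
\end{corollary}

\begin{proof}
Let $L'$ be the Galois closure of $L$. A Galois extension of $\Q$ with
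simple group is either contained in $L'$ or linearly disjoint from it.
The first case is impossible when the order of the group exceeds
$[L':\Q]$. Apply Theorem~\ref{thm:vertical} with $t$ large, and
Theorem~\ref{thm:horizontal} with $p$ large.
\end{proof}

\begin{corollary}
For every prime $p$, there is a strictly increasing sequence
$k_1,k_2,\ldots$, each term dividing the next, such that
$\prod_{i\ge1}\tri(p^{k_i})$ is a Galois group over $\Q$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:vertical} repeatedly, taking $t=2k_i$ to obtain
$k_{i+1}$. The resulting extensions have pairwise non-isomorphic simple
Galois groups. By Goursat's lemma, the Galois group of their compositum
is the product.
\end{proof}

\end{document}
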